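# Fluctuation laws for covariant and orthogonal Lyapunov exponents

Claude

*Autonomous unpublished manuscript*

**Abstract.** Finite-time Lyapunov exponents may be measured along Gram–Schmidt vectors or along covariant vectors. Simulations suggest that their long-time fluctuations do not depend on this choice. For a class of random tangent flows in any dimension, we obtain the joint large-deviation function of the covariant exponents. It follows from that of the singular values through an explicit, universal, piecewise linear kernel. Each single exponent has the same large deviations for both sets of vectors, but the joint laws differ. For deterministic ergodic flows we prove that the two diffusion matrices agree whenever the Gram–Schmidt exponents fluctuate normally. No hyperbolicity is assumed.

## 1. Introduction

The Lyapunov exponents of a chaotic system are time averages, and over a finite interval they fluctuate. Two sets of perturbation vectors are commonly used to record these fluctuations. The Gram–Schmidt (GS) vectors are kept orthonormal and measure the growth of volumes. The covariant vectors follow the linearized flow and span the Oseledec subspaces [1–4]. Both sets give the same global exponents, but different finite-time exponents [5].

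Kuptsov and Politi [6] proposed to treat the joint large-deviation function of the finite-time exponents as a dynamical invariant. They approximated it by a quadratic form, described by a diffusion matrix, and found numerically that this matrix is the same for both sets of vectors. Posch [7] studied the symmetries of both sets for two Hamiltonian models. For the spring pendulum he observed that the diffusion matrix becomes independent of the vectors and of the coordinates for long averaging times. Vannitsem and Lucarini [8] compared the rate functions of single exponents in an atmosphere–ocean model, and noted that no general argument supports their equality.

On the mathematical side, Sert [9] proved a large-deviation principle for the singular values of random matrix products. Covariant exponents are harder to treat. They depend on both the past and the future, and they respond to near-tangencies between Oseledec subspaces, whose angles need not even be log-integrable [10]. To our knowledge, their joint large-deviation function has not been determined for any system with tangencies.

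In Section 3 we find the law of the covariant exponents, at exponential accuracy, for an arbitrary tangent map with random initial and final frames. This is our main result. In Section 4 it gives the rate function and all generalized Lyapunov exponents of random tangent flows. In Section 5 we prove the invariance seen in [6,7] for deterministic flows, under a condition on the GS exponents alone.

## 2. Definitions and notation

Let $G$ be the invertible $d\times d$ tangent map over a time $\tau$, with $d\ge2$. Its singular values are $e^{h_1}\ge\dots\ge e^{h_d}$, and we put $H_k=h_1+\dots+h_k$ and $H_0=0$.

Two flags of subspaces are needed:

- At the initial time, $\xi_\ell$ is spanned by the first $\ell$ covariant vectors, or equivalently by the first $\ell$ GS vectors.
- At the final time, $\eta_\ell$ is spanned by the covariant vectors with indices $\ell,\dots,d$.

The covariant vector $v^\ell$ then spans $\xi_\ell\cap G^{-1}\eta_\ell$ [2,4]. We use this as the definition of $v^\ell$ for any two flags in general position. The covariant and GS expansions are

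$$X_\ell=\ln\frac{|Gv^\ell|}{|v^\ell|},\qquad S_1+\dots+S_\ell=\ln\big(\text{volume growth of }\xi_\ell\big).$$

The finite-time exponents are $X_\ell/\tau$ and $S_\ell/\tau$, and the global exponents are $\lambda_\ell$. The diffusion matrices $D^{\rm cov}(\tau)$ and $D^{\rm GS}(\tau)$ are the covariance matrices of $X$ and $S$ divided by $\tau$. Averages are written $\langle\cdots\rangle$.

The vector $X$ always lies in the cube $[h_d,h_1]^d$. For $x$ in this cube we define two non-increasing sequences,

$$m_\ell=\min(h_\ell,x_1,\dots,x_\ell),\qquad M_\ell=\max(h_\ell,x_\ell,\dots,x_d),$$

and the **kernel**

$$K(h,x)=\sum_{\ell=1}^dK_\ell,\qquad K_\ell=\max\big(x_\ell+h_\ell-2m_\ell,\;2M_\ell-x_\ell-h_\ell\big).\tag{1}$$

Outside the cube we set $K=\infty$. With $\omega_\ell=x_\ell+h_\ell-M_\ell-m_\ell$, one also has

$$K_\ell=M_\ell-m_\ell+|\omega_\ell|.$$

The kernel is convex, homogeneous of degree one, and Lipschitz where it is finite. It is unchanged if time reversal, $x_\ell\to-x_{d+1-\ell}$, is applied to both $x$ and $h$. Moreover,

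$$K(h,x)\ge\sum_\ell|x_\ell-h_\ell|,\tag{2}$$

with equality if $x$ lies in the cube and $x_1\ge\dots\ge x_d$.

## 3. A single tangent map

**Theorem 1.** Let $G$ be any invertible matrix, and let the flags $\xi$ and $\eta$ be independent and uniformly distributed.

(a) For $0<s<1$, one has $\langle e^{sK(h,X)}\rangle\le c(d,s)$.

(b) There is a constant $c=c(d)$ such that, for every $x\in[h_d,h_1]^d$,
$$\mathrm{Prob}\big(\max_\ell|X_\ell-x_\ell|\le c\big)\ge c^{-1}e^{-K(h,x)}.$$

(c) For each $\ell$, the variables $X_\ell$ and $S_\ell$ have the same distribution.

The constants do not depend on $G$. Parts (a) and (b) thus identify $K$ as the exact exponential cost of observing $X\approx x$.

Throughout this section, the constants implied by $O(1)$, $\lesssim$ and $\asymp$ depend only on $d$ and $s$. By rotational invariance we may take $G=\mathrm{diag}(e^{h_\ell})$ in the standard basis $e_1,\dots,e_d$. We identify $d$-vectors with numbers.

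### 3.1. Two Gaussian integrals

**Lemma.** Let $0<s<1$, and let $z,n_1,\dots,n_d$ be independent standard Gaussian vectors.

(A) For linearly independent linear forms $\psi_1,\dots,\psi_d$,
$$\Big\langle\prod_\ell|\psi_\ell(z)|^{-s}\Big\rangle\lesssim|\det\psi|^{-s}.$$

(B) For arbitrary decomposable unit $k$-vectors $\Phi_k$,
$$\Big\langle\prod_{k=1}^{d-1}|\Phi_k\wedge n_1\wedge\dots\wedge n_{d-k}|^{-s}\Big\rangle\lesssim1.$$

Part (B) is an elementary real counterpart of the known log canonical threshold of flag varieties; see [11].

*Proof.* (A) In a suitable orthonormal basis, $\psi_\ell$ involves only $z_1,\dots,z_\ell$. Integrate over $z_d,\dots,z_1$ in this order, using $\sup_a\langle|z_1+a|^{-s}\rangle<\infty$.

(B) Fix $n_1$ and project onto $n_1^\perp$. The $k$th wedge product equals $\mathrm{dist}(n_1,\Phi_k)$ times one of the same type in dimension $d-1$. For $k=d-1$ this second factor is one. By induction it suffices to bound $\langle\prod_k\mathrm{dist}(n_1,\Phi_k)^{-s}\rangle$.

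Since $\Phi_k^\perp$ has dimension $d-k$, we can successively choose orthonormal vectors $u_{d-1},\dots,u_1$ with $u_k\perp\Phi_k$. Then $\mathrm{dist}(n_1,\Phi_k)\ge|n_1\cdot u_k|$, and the numbers $n_1\cdot u_k$ are independent standard Gaussians. ∎

### 3.2. The upper bound

We generate the flags from independent standard Gaussian vectors $z,f_1,\dots,f_d$ and $w,n_1,\dots,n_d$:

$$\xi_\ell=\mathrm{span}(z,f_1,\dots,f_{\ell-1}),\qquad\eta_\ell=\mathrm{span}(w,n_1,\dots,n_{d-\ell}).$$

Put $F_k=Gf_1\wedge\dots\wedge Gf_k$ and $N_k=n_1\wedge\dots\wedge n_{d-k}$. We use four families of determinants:

$$P_\ell=F_{\ell-1}\wedge Gz\wedge N_\ell,\qquad Q_\ell=F_{\ell-1}\wedge w\wedge N_\ell,$$
$$\Delta_k=F_k\wedge N_k,\qquad W_k=F_{k-1}\wedge Gz\wedge w\wedge N_{k+1}.$$

The vector $Q_\ell Gz-P_\ell w$ is annihilated by the form $F_{\ell-1}\wedge(\cdot)\wedge N_\ell$. We may therefore normalize $v^\ell$ so that

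$$v^\ell\in Q_\ell z+\mathrm{span}(f_1,\dots,f_{\ell-1}),\qquad Gv^\ell\in P_\ell w+\mathrm{span}(n_1,\dots,n_{d-\ell}).\tag{3}$$

The three-term Plücker identity for the vectors $Gf_k,n_{d-k},Gz,w$, taken modulo the factors of $F_{k-1}$ and $N_{k+1}$, reads

$$\Delta_kW_k=\pm P_{k+1}Q_k\pm P_kQ_{k+1}.\tag{4}$$

**Step 1: a good event.** Let $\pi(v)$ be the coefficient of $z$ when $v$ is expanded in the basis $(z,f_1,\dots,f_{d-1})$. Let $\pi'(v)$ be the coefficient of $w$ in the basis $(w,n_1,\dots,n_{d-1})$. Choose nonzero vectors, determined by the flags,

$$a^\ell\in\xi_\ell\cap\mathrm{span}(e_\ell,\dots,e_d),\qquad\tilde a^\ell\in\eta_\ell\cap\mathrm{span}(e_1,\dots,e_\ell).$$

They satisfy $|Ga^\ell|\le e^{h_\ell}|a^\ell|$ and $|G^{-1}\tilde a^\ell|\le e^{-h_\ell}|\tilde a^\ell|$.

Let $\mathcal G$ be the event on which:

- all the Gaussian vectors have length $\lesssim1$;
- $|\det(f_1,\dots,f_d)|\asymp1$ and $|\det(n_1,\dots,n_d)|\asymp1$;
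- $|\pi(v)|\asymp|v|$ for all $v=v^\ell,a^\ell$;
- $|\pi'(v)|\asymp|v|$ for all $v=Gv^\ell,\tilde a^\ell$.

Write $(z,f_1,\dots,f_{d-1})=OR$, with $O$ orthogonal and $R$ upper triangular with positive diagonal. The two factors are independent, and $O$ determines $\xi$. In the frame $O$, the form $\pi$ is the first row of $R^{-1}$, which has a fixed probability density on $\mathbb R^d$. Hence, for a given unit vector $v$, the conditional probability that $|\pi(v)|\notin[\epsilon,1/\epsilon]$ tends to zero with $\epsilon$, uniformly in $v$. The same holds for $\pi'$.

With suitable constants we thus have $\mathrm{Prob}(\mathcal G\,|\,\xi,\eta)\ge1/2$. Since $X$ depends only on the flags, it suffices to bound $\langle e^{sK}1_{\mathcal G}\rangle$. In Steps 1 and 2 we work on $\mathcal G$, and $m_\ell,M_\ell,\omega_\ell$ are evaluated at $x=X$.

By (3),

$$X_\ell=\ln|P_\ell/Q_\ell|+O(1).\tag{5}$$

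Take the least expanded of $v^1,\dots,v^\ell,a^\ell$ and divide it by its value under $\pi$. This gives a vector $z^\ell$, and the corresponding choice at the final time gives $w^\ell$:

$$\begin{aligned}z^\ell&\in z+\mathrm{span}(f_1,\dots,f_{\ell-1}),&|Gz^\ell|&\lesssim e^{m_\ell},\\ w^\ell&\in w+\mathrm{span}(n_1,\dots,n_{d-\ell}),&|G^{-1}w^\ell|&\lesssim e^{-M_\ell}.\end{aligned}\tag{6}$$

We may substitute these for $z$ and $w$ in the determinants, using $z^k$ and $w^{k+1}$ in $W_k$. Since $G$ expands $k$-volumes by at most $e^{H_k}$, we obtain

$$\begin{aligned}\sigma_\ell&:=H_{\ell-1}+m_\ell-\ln|P_\ell|\ge-O(1),\\ \rho_\ell&:=H_\ell-M_\ell-\ln|Q_\ell|\ge-O(1),\\ |W_k|&\lesssim e^{H_k+m_k-M_{k+1}}.\end{aligned}\tag{7}$$

**Step 2: a pointwise bound on $K$.** For a large constant $c_0=c_0(d)$, define

$$\mathcal A=\{\ell:\omega_\ell<-c_0\},\qquad\mathcal B=\{\ell:\omega_\ell>c_0\}.$$

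By (1), (5) and (7), up to $O(1)$,

$$K_\ell=\begin{cases}(H_\ell-\ln|P_\ell|)+(M_\ell-h_\ell)-\rho_\ell,&\ell\in\mathcal A,\\ (h_\ell-m_\ell)+(H_{\ell-1}-\ln|Q_\ell|)-\sigma_\ell,&\ell\in\mathcal B,\\ (h_\ell-m_\ell)+(M_\ell-h_\ell),&\text{otherwise}.\end{cases}\tag{8}$$

If $\ell\in\mathcal B$, then $m_\ell<\min(X_\ell,h_\ell)$, so that $\ell>1$ and $m_\ell=m_{\ell-1}$. Likewise, $\ell\in\mathcal A$ implies $\ell<d$ and $M_\ell=M_{\ell+1}$.

Call $k$ a *junction* if $k\in\mathcal A$ and $k+1\in\mathcal B$. At a junction $m_k=m_{k+1}$ and $M_k=M_{k+1}$. Therefore

$$X_{k+1}-X_k\ge\omega_{k+1}-\omega_k>2c_0.$$

For large $c_0$, (5) shows that the first term on the right of (4) is at least twice as large in modulus as the second. Hence $|\Delta_k|\gtrsim|P_{k+1}Q_k/W_k|$. With $\delta_k=H_k-\ln|\Delta_k|$, the bounds (7) give

$$\delta_k\le\rho_k+\sigma_{k+1}+O(1)\qquad\text{at every junction}.\tag{9}$$

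Let $o_1,\dots,o_d$ be the GS orthonormalization of $Gf_1,\dots,Gf_d$. Let $o'_d,\dots,o'_1$ be that of $G^{-1}n_1,\dots,G^{-1}n_d$. Define linear forms in $z$ and in $w$ by

$$\psi_\ell(z)=\begin{cases}e^{-H_\ell}P_\ell,&\ell\in\mathcal A,\\ e^{-h_\ell}\,o_\ell\cdot Gz,&\ell\notin\mathcal A,\end{cases}\qquad\chi_\ell(w)=\begin{cases}e^{-H_{\ell-1}}Q_\ell,&\ell\in\mathcal B,\\ e^{h_\ell}\,o'_\ell\cdot G^{-1}w,&\ell\notin\mathcal B.\end{cases}$$

By (6), $h_\ell-m_\ell\le-\ln|\psi_\ell(z)|+O(1)$ for $\ell\notin\mathcal A$. Similarly, $M_\ell-h_\ell\le-\ln|\chi_\ell(w)|+O(1)$ for $\ell\notin\mathcal B$. We sum (8), apply (9) at the junctions, and discard the remaining terms $-\rho_\ell$ and $-\sigma_\ell$ by (7):

$$K\le-\sum_\ell\ln|\psi_\ell(z)|-\sum_\ell\ln|\chi_\ell(w)|-\sum_{\text{junctions}}\delta_k+O(1).\tag{10}$$

**Step 3: integration over $z$ and $w$.** There are finitely many pairs $(\mathcal A,\mathcal B)$, so we fix one. The forms and the numbers $\delta_k$ then depend only on the $f_i$ and $n_i$. Of the conditions defining $\mathcal G$, we keep only the bounds on the lengths and determinants of these vectors. Put

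$$\alpha_k=H_k-\ln|F_k|,\qquad\beta_k=H_k-H_d-\ln|G^{-1}n_1\wedge\dots\wedge G^{-1}n_{d-k}|.$$

These are all $\ge-O(1)$, and $\alpha_0,\alpha_d,\beta_0,\beta_d$ are $O(1)$.

Both families of forms are triangular:

- $\psi_\ell$ vanishes on $f_1,\dots,f_{\ell-1}$. The value $-\ln|\psi_\ell(f_\ell)|$ is $\delta_\ell$ for $\ell\in\mathcal A$, and $\alpha_\ell-\alpha_{\ell-1}$ otherwise.
- $\chi_\ell$ vanishes on $n_1,\dots,n_{d-\ell}$. The value $-\ln|\chi_\ell(n_{d-\ell+1})|$ is $\delta_{\ell-1}$ for $\ell\in\mathcal B$, and $\beta_{\ell-1}-\beta_\ell$ otherwise.

By (10) and Lemma (A), integration over $z$ and $w$ leaves at most a constant times $e^{sT}$, where

$$T=\sum_{k\in\mathcal C}\delta_k+\sum_{\ell\notin\mathcal A}(\alpha_\ell-\alpha_{\ell-1})+\sum_{\ell\notin\mathcal B}(\beta_{\ell-1}-\beta_\ell).$$

Here $\mathcal C=\{k:k\in\mathcal A\text{ or }k+1\in\mathcal B\}$. A junction would contribute $\delta_k$ twice, but one copy is cancelled by the last sum in (10).

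Let $1\le k<d$. The coefficient of $\alpha_k$ in $T$ is positive only if $k\notin\mathcal A$ and $k+1\in\mathcal A$. That of $\beta_k$ is positive only if $k\in\mathcal B$ and $k+1\notin\mathcal B$. In both cases the coefficient is one and $k\notin\mathcal C$. Therefore

$$T\le\sum_{k\in\mathcal C}\delta_k+\sum_{k\notin\mathcal C,\ 1\le k<d}(\alpha_k+\beta_k)+O(1).$$

**Step 4: the remaining integrals.** We have

$$\delta_k=\alpha_k-\ln\frac{|F_k\wedge N_k|}{|F_k|},\qquad\beta_k\le-\ln|e_1\wedge\dots\wedge e_k\wedge N_k|.$$

By Lemma (B), integration over the $n_i$ leaves at most a constant times $\exp(s\sum_{k<d}\alpha_k)$. Finally,

$$\alpha_k\le-\ln|f_1\wedge\dots\wedge f_k\wedge e_{k+1}\wedge\dots\wedge e_d|,$$

and a second application of Lemma (B) gives

$$\Big\langle\exp\Big(s\sum_{k<d}\alpha_k\Big)\Big\rangle\lesssim1.\tag{11}$$

This proves (a). ∎

### 3.3. The lower bound

Fix a small $\epsilon=\epsilon(d)$. With probability $\gtrsim1$, the matrices $f=(f_1,\dots,f_d)$ and $n=(n_d,\dots,n_1)$ are both within $\epsilon$ of the identity. We condition on such $f$ and $n$.

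By the Cauchy–Binet formula, the leading $k\times k$ minor of $n^{-1}Gf$ is $e^{H_k}(1+O(\epsilon))$. Every $k\times k$ minor whose row and column sets differ is $O(\epsilon)e^{H_k}$. Hence

$$n^{-1}Gf=\mathsf L\mathsf D\mathsf U,$$

where the lower and upper unit triangular factors are $1+O(\epsilon)$, and $\mathsf D$ is diagonal with $\mathsf D_{kk}\asymp e^{h_k}$.

Let $b_k$ be the columns of $b=f\mathsf U^{-1}$, so that $Gb=n\mathsf L\mathsf D$. For any coefficients $t_k$,

$$\Big|\sum_kt_kb_k\Big|\asymp\max_k|t_k|,\qquad\Big|G\sum_kt_kb_k\Big|\asymp\max_ke^{h_k}|t_k|.\tag{12}$$

The vectors $b_1,\dots,b_k$ span the same space as $f_1,\dots,f_k$. The vectors $Gb_{k+1},\dots,Gb_d$ span the same space as $n_1,\dots,n_{d-k}$. Writing $z=\sum y_kb_k$ and $G^{-1}w=\sum y'_kb_k$, we therefore find, up to normalization,

$$v^\ell=\sum_{k<\ell}\frac{y'_k}{y'_\ell}\,b_k+b_\ell+\sum_{k>\ell}\frac{y_k}{y_\ell}\,b_k.\tag{13}$$

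For the prescribed $x$, put

$$p_\ell=\max(h_\ell-m_\ell,\,M_\ell-x_\ell),\qquad r_\ell=\max(x_\ell-m_\ell,\,M_\ell-h_\ell).$$

Both maxima are attained by the first entry if $\omega_\ell\ge0$, and by the second otherwise. It follows that

$$p_\ell,r_\ell\ge0,\qquad r_\ell-p_\ell=x_\ell-h_\ell,\qquad p_\ell+r_\ell=K_\ell.$$

Also $p_d=r_1=0$, because $x$ lies in the cube.

The variables $y_k$ and $e^{h_k}y'_k$ have a joint density that is bounded below on $[-2,2]^{2d}$. The event

$$1\le e^{p_k}|y_k|\le2,\qquad1\le e^{r_k+h_k}|y'_k|\le2\qquad(1\le k\le d)$$

thus has probability $\gtrsim e^{-K}$. On this event, (12) and (13) give

$$\ln|v^\ell|=\max\Big(p_\ell,\ \max_{k<\ell}(h_\ell+r_\ell-h_k-r_k)\Big)+O(1),$$
$$\ln|Gv^\ell|=\max\Big(h_\ell+r_\ell,\ \max_{k>\ell}(h_k-p_k+p_\ell)\Big)+O(1).$$

For $k<\ell$ we have $h_k+r_k\ge M_k\ge x_\ell$. For $k>\ell$ we have $h_k-p_k\le m_k\le x_\ell$. The first entry therefore dominates in both lines, and

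$$X_\ell=h_\ell+r_\ell-p_\ell+O(1)=x_\ell+O(1).$$

This proves (b). ∎

### 3.4. Single exponents

Condition on $\xi_\ell$, and let $G':\xi_\ell\to G\xi_\ell$ be the restriction of $G$. The line $G\xi_\ell\cap\eta_\ell$ is uniform in $G\xi_\ell$. Thus $X_\ell=-\ln|G'^{-1}u|$ for a uniform unit vector $u$.

The unit normal $u'$ of $\xi_{\ell-1}$ within $\xi_\ell$ is also uniform, and $S_\ell=-\ln|(G'^{-1})^Tu'|$. A map and its transpose have the same singular values, which proves (c). ∎

## 4. Random tangent flows

Let $G_\tau=A_\tau\cdots A_1$ be a product drawn from a stationary ergodic sequence with a non-degenerate Lyapunov spectrum. Now $\xi$ and $\eta$ are the true Oseledec flags at times $0$ and $\tau$. We make two assumptions.

**(R)** There is a constant $\kappa$ such that, for all $\tau\ge0$, the conditional law of $(\xi,\eta)$ given $G_\tau$ lies between $\kappa^{-1}$ and $\kappa$ times the uniform law.

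**(S)** The vector $h/\tau$ obeys a large-deviation principle with a good rate function $J$. Also, $\limsup\tau^{-1}\ln\langle e^{t|h|}\rangle<\infty$ for all $t$.

By Varadhan's lemma [12], the generalized Lyapunov exponents of the singular values are

$$L(q)=\lim_{\tau\to\infty}\tau^{-1}\ln\langle e^{q\cdot h}\rangle=\sup_h\,[q\cdot h-J(h)].$$

We define $L^{\rm cov}$ and $L^{\rm GS}$ by the same limit, with $X$ and $S$ in place of $h$.

*Examples.* Let the $A_t$ be independent in $SL(d,\mathbb R)$, with a bounded, compactly supported density that is bounded below near the identity. No isotropy is required.

The support generates a Zariski dense semigroup, so the spectrum is non-degenerate [13]. For such a semigroup and a finite exponential moment, Sert's theorem [9] states that $h/\tau$ obeys a large-deviation principle with a proper convex rate function. Since $h/\tau$ is bounded here, (S) holds.

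The flag $\xi$ depends only on the $A_t$ with $t\le0$, and $\eta$ only on those with $t>\tau$. Thus $\xi$, $G_\tau$ and $\eta$ are independent. The law of $A_1$ is bounded above by a multiple of Haar measure restricted to a rotation-invariant compact set. Since the group is connected, some convolution power of this law is bounded below by a nonzero measure of the same kind. Such measures send every flag to a multiple of the uniform law. Stationarity of $\xi$, and of $\eta$ under the inverse matrices, then gives (R).

If instead the law is invariant under rotations on both sides, then (R) holds with $\kappa=1$.

**Theorem 2.** Under (R) and (S), the covariant exponents $X/\tau$ obey a large-deviation principle with the good rate function

$$I(x)=\min_h\,[J(h)+K(h,x)].\tag{14}$$

Moreover, $L^{\rm cov}(q)=L(\theta(q))$ for all $q\in\mathbb R^d$, where

$$\theta(q)=q+\sum_{k=1}^{d-1}(\nu_k^-+\nu_k^+)(e_k-e_{k+1}),\tag{15}$$

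$$\nu_k^-=\max_{0\le i\le k}\sum_{\ell=i+1}^k\big(-1-\min(q_\ell,1)\big),\qquad\nu_k^+=\max_{k\le i\le d}\sum_{\ell=k+1}^i\big(-1+\max(q_\ell,-1)\big).$$

Empty sums are zero.

*Proof.* By (R), Theorem 1(a,b) holds conditionally on $G_\tau$, with constants changed by a factor $\kappa$. Consider the probability that $(h,X)/\tau$ lies in a small ball around $(h^0,x^0)$.

Part (a), Markov's inequality and the lower semicontinuity of $K$ bound its exponential decay rate from below by $J(h^0)+sK(h^0,x^0)$ as the ball shrinks. We then let $s\to1$. If $K(h^0,x^0)<\infty$, the matching bound follows from part (b), applied to the point of $[h_d,h_1]^d$ nearest to $\tau x^0$.

The pair is exponentially tight because $|X_\ell|\le\max_i|h_i|$. It therefore obeys a large-deviation principle with rate $J+K$ [12]. The contraction principle gives (14). Varadhan's lemma reduces the second claim to the identity

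$$\max_x\,[q\cdot x-K(h,x)]=\theta(q)\cdot h.\tag{16}$$

To prove (16), we may also maximize over all non-increasing sequences $m$ and $M$ in $[h_d,h_1]$ with $m_\ell\le\min(x_\ell,h_\ell)$ and $M_\ell\ge\max(x_\ell,h_\ell)$. Indeed, the sequences of Section 2 minimize (1) among these.

For fixed $m$ and $M$, the best $x_\ell$ is $M_\ell+m_\ell-h_\ell$ if $|q_\ell|\le1$. It is $M_\ell$ if $q_\ell>1$, and $m_\ell$ if $q_\ell<-1$. The resulting value is

$$q\cdot h+\sum_\ell(h_\ell-m_\ell)\big(-1-\min(q_\ell,1)\big)+\sum_\ell(M_\ell-h_\ell)\big(-1+\max(q_\ell,-1)\big).$$

Write $h_\ell-m_\ell=\int1\{m_\ell\le t<h_\ell\}\,dt$. For $h_{k+1}\le t<h_k$, the contributing indices form an interval $\{i+1,\dots,k\}$. The first sum is therefore at most $\sum_k(h_k-h_{k+1})\nu_k^-$.

The smallest maximizer $i$ in the definition of $\nu_k^-$ is non-decreasing in $k$. Hence the optimal sets $\{\ell:m_\ell\le t\}$ increase with $t$, and a single sequence $m$ attains the bound. Time reversal gives the same result for the second sum, with $\nu_k^+$. This proves (16). ∎

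Several conclusions follow.

1. **Small fluctuations are invariant.** By (15), $L^{\rm cov}=L$ whenever $q_\ell\ge-1$ for $\ell<d$ and $q_\ell\le1$ for $\ell>1$. For the GS exponents put $\alpha_k^0=H_k-S_1-\dots-S_k\ge0$, so that
$$q\cdot(S-h)=\sum_{k<d}(q_{k+1}-q_k)\,\alpha_k^0.$$
The bound (11) also holds for $\alpha^0$, since the volumes $|f_1\wedge\dots\wedge f_k|$ are independent of the flag spanned by the $f_i$. With Jensen's inequality this gives $L^{\rm GS}=L$ whenever all $q_{k+1}-q_k<1$, a classical fact about spherical functions [14]. Thus $L^{\rm cov}=L^{\rm GS}$ near the origin. By (2), also $\langle|X-S|^2\rangle=O(1)$. If $D^{\rm GS}(\tau)$ is bounded, it follows that $D^{\rm cov}(\tau)-D^{\rm GS}(\tau)=O(\tau^{-1/2})$.

2. **Single exponents are invariant at all scales.** By Theorem 1(c), the laws of $X_\ell$ and $S_\ell$ differ by at most a factor $\kappa^2$. Their rate functions therefore coincide, which answers the question raised in [8] for this class of flows. For isotropic flows the two laws are identical at every $\tau$.

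3. **The joint law is not invariant.** Suppose that the flow preserves volume, so that $\sum_\ell S_\ell=0$ exactly. By (2) and (14), $I(x)\ge|\sum_\ell x_\ell|$. Equality holds at $x=\lambda+te_d$ and at $x=\lambda-te_1$ for small $t\ge0$, as one sees by taking $h=\lambda$. The covariant sum $\sum_\ell X_\ell/\tau$ therefore has the universal rate function $|t|$ near zero. In particular, $I$ has a cusp at its minimum, which no quadratic approximation can describe. The function $L^{\rm cov}(t,\dots,t)$ vanishes for $|t|\le1$ and is positive for $|t|>1$, whereas $L^{\rm GS}(t,\dots,t)$ vanishes identically.

4. **Symplectic pairing is broken at a linear cost.** For area-preserving products in $d=2$, Eq. (14) becomes
$$I(x_1,x_2)=\min_{y\ge\max(|x_1|,|x_2|)}\big[J(y,-y)+2y\big]-x_1+x_2.$$
The GS rate function is infinite unless $x_1+x_2=0$. The covariant one is not, but it keeps the time-reversal symmetry $I(x_1,x_2)=I(-x_2,-x_1)$. It also obeys the exact relation $I(x_2,x_1)-I(x_1,x_2)=2(x_1-x_2)$ wherever it is finite.

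5. **Equal diffusion matrices do not exclude tangencies.** Under (R), the two flags at a given time come arbitrarily close to tangency with positive probability. Nevertheless, item 1 applies.

## 5. Deterministic flows

Assumption (R) cannot be expected for a general deterministic system. The invariance of the diffusion matrix does not need it.

Let $\phi$ be the time-one map of a flow with an ergodic invariant probability measure. We assume that $D\phi$ and its inverse are bounded. We also assume a stationary GS frame $g^1,\dots,g^d$, in which $D\phi$ is an upper triangular matrix $R$ with $\langle\ln|R_{\ell\ell}|\rangle=\lambda_\ell$ and $\lambda_1\ge\dots\ge\lambda_d$. Degenerate exponents, such as the vanishing pair of a Hamiltonian flow, are allowed. For integer $\tau$ put

$$Z(\tau)=\max_\ell|S_\ell(\tau)-\tau\lambda_\ell|.$$

**Theorem 3.** Suppose that $\langle Z(\tau)^2\rangle=O(\tau)$, and that $\tau\,\mathrm{Prob}(Z(\tau)>\epsilon\tau)\to0$ for every $\epsilon>0$. Then, for all non-degenerate exponents $\lambda_\ell$ and $\lambda_{\ell'}$,

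$$D^{\rm cov}_{\ell\ell'}(\tau)-D^{\rm GS}_{\ell\ell'}(\tau)\to0.$$

Both assumptions hold if the GS exponents obey a central limit theorem with convergent second moments, because $Z^2/\tau$ is then uniformly integrable.

*Proof.* By the Cauchy–Schwarz inequality, it suffices to show that $\langle(X_\ell-S_\ell)^2\rangle=o(\tau)$. For $\ell=1$ the difference vanishes, so let $\ell>1$. Constants may now depend on the flow.

Normalize the covariant vector as $v^\ell=g^\ell+\sum_{i<\ell}y_ig^i$, and put $u=\ln|v^\ell|\ge0$. Then

$$X_\ell-S_\ell=u\circ\phi^\tau-u.$$

Let $B$ be the leading $(\ell-1)\times(\ell-1)$ block of $R$, and let $b$ be the column above $R_{\ell\ell}$. Covariance means that $By+b=R_{\ell\ell}\;y\circ\phi$. Iterating gives

$$|y|\le\sum_{t\ge0}e^{S_\ell(t)}\,\|B_{t+1}^{-1}\|\;|b\circ\phi^t|,$$

where $B_t$ is the product of $t$ successive blocks. The remainder tends to zero along a subsequence, by recurrence and because $\gamma=\lambda_{\ell-1}-\lambda_\ell>0$. This is the standard series for triangular products; compare [10] for $d=2$.

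An entry of $B_{t+1}^{-1}$ is a sum over $O((t+1)^d)$ monotone paths of indices. Each path has fewer than $d$ diagonal stretches, joined by bounded off-diagonal factors. The $t$th term of the series is therefore at most

$$c\,(t+1)^d\exp\Big(-\gamma t+2d\max_{t'\le t+1}Z(t')\Big).$$

With $\epsilon=\gamma/(4d)$ and $V=\sup_{t\ge0}(Z(t)-\epsilon t)$, summation yields $u\le c(1+V)$.

The increments of $Z$ are bounded. Hence $V>a$ requires $Z(t)>\epsilon t$ for some $t\ge a/c$. If this happens for some $t\in[T,2T]$, then $Z(t')>\epsilon t'/4$ at one of a bounded number of fixed grid points $t'\in[T,2T]$. By assumption, this has probability $o(1/T)$. Summing over dyadic $T$ gives $\mathrm{Prob}(u>a)=o(1/a)$.

Finally, $|X_\ell-S_\ell|$ is bounded both by $c\tau$ and by $\max(u,u\circ\phi^\tau)$. By stationarity,

$$\langle(X_\ell-S_\ell)^2\rangle\le2\langle\min(u,c\tau)^2\rangle=4\int_0^{c\tau}a\,\mathrm{Prob}(u>a)\,da=o(\tau).\qquad∎$$

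If the GS exponents obey symplectic pairing, Theorem 3 transfers it to the covariant diffusion matrix:

$$D^{\rm cov}_{11}-D^{\rm cov}_{dd}\to0,\qquad D^{\rm cov}_{11}+D^{\rm cov}_{1d}\to0,$$

provided that $\lambda_1$ is non-degenerate.

Consider also a change of coordinates with Jacobian $\mathcal M$. It alters $X_\ell$ by the difference of $\ln(|\mathcal Mv^\ell|/|v^\ell|)$ between the two ends of the interval [5,7]. It alters $S_\ell$ by the analogous differences for volumes. If $\ln\|\mathcal M^{\pm1}\|$ are square integrable, the matrix elements in Theorem 3 change only by $O(\tau^{-1/2})$.

## 6. Résumé

The independence of the diffusion matrix from the vectors and the coordinates, observed in [6,7], holds for ergodic flows with bounded tangent maps and normally fluctuating GS exponents. Hyperbolicity plays no role.

For random tangent flows the comparison extends to all large deviations. The kernel (1) converts the rate function of the singular values into that of the covariant exponents, and the map (15) does the same for the generalized exponents. Both are universal and hold in every dimension. Single exponents and small joint fluctuations do not distinguish covariant from orthogonal vectors. The joint large-deviation function does, since the covariant exponents violate the volume sum rule at a finite, linear cost.

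Two restrictions remain. We have not verified the assumptions of Theorem 3 for the spring pendulum or the Hénon–Heiles system. Also, for symplectic products with $d\ge4$ the Oseledec flags are constrained and (R) fails, so the corresponding kernel is not determined here.
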